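\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{-}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Boundaries of fine hyperbolic graphs]{Local connectedness of boundaries for fine hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a fine hyperbolic graph whose automorphism group has finitely many orbits of edges. If the Bowditch boundary of $K$ is connected, then it is locally connected and each of its cut points is a vertex. Dasgupta and Hruska proved this when some group acts on $K$ with finitely many orbits of edges and finite edge stabilizers. We need no hypothesis on stabilizers, so the result covers all relatively hyperbolic totally disconnected locally compact groups. It follows that a connected boundary of a hyperbolic locally compact group is locally connected unless the group is focal of mixed type.
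\end{abstract}

\maketitle

\section{Introduction}

Bestvina and Mess \cite{BM91} showed that the boundary of a one-ended hyperbolic group is locally connected provided that it has no cut point. Cut points were then ruled out by Bowditch, Levitt, and Swarup \cite{Bow99c,Lev98,Swa96}. Bowditch extended the theorem to relatively hyperbolic groups whose peripheral subgroups satisfy certain conditions \cite{Bow99a,Bow99b,Bow01}, and Dasgupta and Hruska \cite{DH} proved it for all relatively hyperbolic group pairs.

The Bowditch boundary is constructed from a fine hyperbolic graph $K$, without reference to a group. It is the space $M(K)$ consisting of the Gromov boundary of $K$ and the vertices of infinite valence. The theorem of Dasgupta--Hruska applies when a group acts on $K$ with finitely many orbits of edges and with finite edge stabilizers. We show that the second condition can be dropped.

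\begin{theorem}\label{thm:main}
Let $K$ be a fine hyperbolic graph such that $\Aut(K)$ has finitely many orbits of edges. Suppose that $M=M(K)$ is connected. Then $M$ is locally connected, every cut point of $M$ is a vertex of $K$, and any two vertices in $M$ are separated by only finitely many cut points.
\end{theorem}

Actions on fine hyperbolic graphs with compact open edge stabilizers are used to define relative hyperbolicity for totally disconnected locally compact groups; see Arora--Mart\'inez-Pedroza \cite{AM23} and Datta--Mandal--Tomar \cite{DMT25}. Theorem~\ref{thm:main} applies to all of these groups, unimodular or not. The description of cut points by splittings extends as well. We say that $G$ \emph{splits over $C$ relative to} a family of subgroups if $G$ acts on a simplicial tree, with no inversion and no proper invariant subtree, so that $C$ is an edge stabilizer and each member of the family fixes a vertex.

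\begin{theorem}[Cut point tree]\label{thm:tree}
In the setting of Theorem~\ref{thm:main}, suppose that $M$ contains a vertex and has more than one point. Let $G$ act on $K$ with finitely many orbits of edges, so that each edge stabilizer has finite orbits.
\begin{enumerate}
\item There is a fine hyperbolic $G$--graph $K'$ with finitely many orbits of edges and with $M(K')=M$ whose cut vertices are exactly the cut points of $M$. For each block $B$ of $K'$, the space $M(B)$ is a Peano continuum without cut points.
\item A vertex $v\in M$ is a cut point if and only if $G$ splits over a subgroup of $G_v$ relative to the vertex stabilizers of $K$.
\end{enumerate}
\end{theorem}

When the edge stabilizers are finite, these two theorems give back \cite[Thm.~1.1]{DH}. As far as we know, Theorem~\ref{thm:main} is new even for locally finite graphs. In that case the theorems of Bonk--Kleiner \cite{BK05} also extend.

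\begin{corollary}\label{cor:graphs}
Let $K$ be a one-ended, locally finite, quasi-transitive hyperbolic graph. Then $\partial K$ has no cut point and is linearly connected in a visual metric, and the hyperbolic plane embeds quasi-isometrically in $K$.
\end{corollary}

Cocompactness alone does not give these conclusions for spaces other than graphs. Caprace--Cornulier--Monod--Tessera \cite{CCMT} studied hyperbolic groups such as $(\mathbb R\times\mathbb Q_p)\rtimes\mathbb Z$, called \emph{focal of mixed type}, whose boundaries are connected but not locally connected. These turn out to be the only exceptions.

\begin{corollary}\label{cor:lc}
Let $G$ be a noncompact hyperbolic locally compact group with connected boundary. The following are equivalent: $\partial G$ is locally connected; $\partial G$ has no cut point; $G$ is not focal of mixed type.
\end{corollary}

\subsection{Methods of proof}

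The earlier proofs pass from cut points to a dendrite, then to an isometric action on an $\mathbb R$--tree, and finish with the Rips machine \cite{BF95} and accessibility. The last steps require finiteness and stability properties that are not available here. For instance, compact open subgroups may form infinite ascending chains. Our proof uses none of these steps, so it is also a new proof of the discrete case.

We keep the treelike structure of cut points studied by Bowditch and Swenson \cite{Bow99c,Swe00}. As in Dunwoody's theory of tracks \cite{Dun85}, each cut point determines a wall, which is a mod~$2$ cocycle on $K$. Suppose that infinitely many walls cross one edge. The edges crossed by a whole interval of these walls form a finite cochain, whose coboundary consists of pieces that we call necks. We show that each neck is the coboundary of two cochains whose limit sets are separated by a cut point. This forces it to be the coboundary of a finite cochain. Closing off the necks then produces a finite cocycle that disconnects $M$. The argument is in the spirit of the pruning of thin band complexes \cite{BF95,Gab96}, although it uses no transverse measure.

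Sections \ref{sec:graphs} and~\ref{sec:standard} contain reductions and geometric tools, and Section~\ref{sec:halfspaces} introduces walls. Section~\ref{sec:germ} uses Haar measure to find a place where the stabilizers of intervals stop growing. The argument with necks is in Section~\ref{sec:necks}. Section~\ref{sec:nocut} adapts the method of Bestvina--Mess to boundaries without cut points, and Section~\ref{sec:proofs} completes the proofs.

\section{Fine hyperbolic graphs and their boundaries}\label{sec:graphs}

This section recalls the Bowditch boundary and explains how the graph may be modified.

\subsection{The boundary}

Graphs are simplicial and connected. A graph $K$ is \emph{fine} if any two vertices are joined by only finitely many simple paths of each length. Let $K$ be fine and hyperbolic, with vertex set $V$, and put $\Delta K=V\cup\partial K$. We use the following facts from \cite[\S 8]{Bow12} and \cite[\S 3]{DH}.

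Any two points of $\Delta K$ are joined by a geodesic. If $S$ is a finite set of edges, call a subset of $\Delta K$ \emph{$S$--small} if any two of its points are joined by a geodesic with no edge in $S$. The $S$--small pairs form a base for a uniform structure whose topology is compact and Hausdorff. The set $V$ is dense. Using simple quasigeodesics with fixed constants in place of geodesics gives the same topology. The isolated points are the vertices of finite valence, and $M=M(K)$ is their complement.

A point $\xi$ \emph{separates} two subsets of $M$ if they lie in different parts of a partition of $M\setminus\xi$ into two open sets. A family of pairs is \emph{null} if, for each $S$, all but finitely many of them are $S$--small. Only finitely many pairs in a null family can join two sets with disjoint closures.

A \emph{cochain} is a set of edges, and cochains are added mod~$2$. For disjoint $A,B\subset\Delta K$, let $E(A,B)$ be the set of edges from $A$ to $B$, and put $\delta A=E(A,A^c)$. The \emph{limit set} $\Lambda c\subset M$ of a cochain $c$ consists of the points all of whose neighborhoods contain both ends of an edge of $c$. It is empty if and only if $c$ is finite.

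\begin{lemma}\label{lem:extend}
The indicator function of $A\subset V$ extends to a locally constant function on $\Delta K\setminus\Lambda(\delta A)$.
\end{lemma}

\begin{proof}
A point $\zeta\notin\Lambda(\delta A)$ has a neighborhood that contains no edge of $\delta A$ and is a union of geodesics issuing from $\zeta$. The function is constant along each of these. If $\zeta\in\partial K$, any two of them are joined by short paths arbitrarily near $\zeta$.
\end{proof}

\subsection{Changing the graph}

An action of $G$ on $K$ is \emph{cofinite} if it has finitely many orbits of edges, and \emph{proper} if each edge stabilizer has finite orbits on $V$. Stabilizers of edges and pairs are taken pointwise. In a $2$--connected graph any two edges lie on a circuit, so by fineness every action on such a graph is proper.

For a proper action, the stabilizer of two distinct vertices has finite orbits, since only finitely many geodesics join them. Moreover \emph{every orbit of pairs of vertices is null}, since a given edge lies on only finitely many translates of a given finite path. In particular, an orbit of $G_v$ can accumulate only at $v$.

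\begin{lemma}\label{lem:change}
Let $G$ act properly and cofinitely on $K$, and suppose $M$ has more than one point. Let $V'\subset V$ be a nonempty invariant set containing $V\cap M$. Then there is a connected cofinite $G$--graph with vertex set $V'$. Every such graph $K'$ is fine and hyperbolic, the action on it is proper, and $M(K')=M$.
\end{lemma}

\begin{proof}
For $x\in V$, the set $V'_x$ of points of $V'$ nearest to $x$ is finite. Joining all distinct points of $V'_x\cup V'_y$, for each edge $xy$, gives a connected cofinite graph. The same sets show that any $K'$ is quasi-isometric to $K$.

Suppose infinitely many simple paths of one length in $K'$ join two given vertices. Pass to a sequence of them in which each edge is either constant or takes pairwise distinct values. A maximal run of edges of the second kind has fixed distinct endpoints, which contradicts nullity. So $K'$ is fine.

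Replace each edge of $K'$ by a geodesic of $K$. By nullity, only finitely many edges of $K'$ need have their replacements meet a given finite set $S$. A geodesic of $K'$ avoiding these edges yields a simple quasigeodesic of $K$ avoiding $S$. So the injection $\Delta K'\to\Delta K$ is continuous, and is therefore an embedding. Finally, $V'$ has more than one point, since $K$ would otherwise be bounded with $|M|\le1$. If $v\in V\cap M$, then $G_v$ has an infinite orbit, so its orbits on $V'\setminus v$ are infinite and accumulate at $v$. Hence $M(K')=M$.
\end{proof}

\subsection{Blocks}

A \emph{block} is a maximal $2$--connected subgraph or a separating edge. The stabilizer of a block in a cofinite action acts cofinitely on it. Say that $K$ has the \emph{cut point property} if every cut point of $M$ is a vertex and any two vertices in $M$ are separated by finitely many cut points. The next lemma is a version of the treelike decompositions in \cite{Bow01,DH}.

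\begin{lemma}\label{lem:blocks}
Suppose $M$ is connected. Then $M(B)$ is connected or empty for each block $B$.
\begin{enumerate}
\item If $|M(B)|>1$, then $M(B)=M\cap\Delta B$, and a point that separates two points in $M(B)$ also separates them in $M$.
\item If every $M(B)$ is locally connected, then so is $M$.
\item If every block has the cut point property, then so does $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a connected union $F$ of blocks, the nearest point projection $r_F\colon\Delta K\to\Delta F$ preserves $S$--small pairs, so it is continuous. The continuum $r_F(M)$ contains $M(F)$. It is either a point or has no isolated points, and in the latter case it equals $M(F)$. Each fiber of $r_F|M$ is connected, because $M$ is the union of this fiber and a closed set meeting it in at most one point. Thus $r_F|M$ has connected preimages of connected sets. Assertion (1) follows by pulling back a separation.

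For (2), given $S$, choose a finite union $F$ containing $S$. Then $r_F(M)$ is a finite union of $S$--small continua, and their preimages in $M$ are $S$--small continua. A compact Hausdorff space that is a finite union of arbitrarily small continua is locally connected.

For (3), let $\xi\in\partial K$. If $\xi\in\partial B$, then $M\setminus\xi$ is the preimage of the connected set $M(B)\setminus\xi$. Otherwise a ray to $\xi$ leaves every block, and $M\setminus\xi$ is an increasing union of the connected sets cut off by the cut vertices on that ray. So $\xi$ is not a cut point. Next, let a geodesic between vertices $v_0,v_n\in M$ traverse blocks $B_1,\dots,B_n$, with $v_i\in B_i\cap B_{i+1}$. Then $v_{i-1},v_i\in r_{B_i}(M)=M(B_i)$. A cut point separating $v_0$ from $v_n$ is one of the $v_i$, or it separates $v_{i-1}$ from $v_i$ in some $M(B_i)$.
\end{proof}

\section{Metrics and cocycles}\label{sec:standard}

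This section collects the geometric tools used in the rest of the paper.

\begin{definition}
Let $K$ be a $2$--connected fine hyperbolic graph such that $M$ is connected and has more than one point. Let a locally compact group $G$ act cofinitely on $K$, with open vertex stabilizers and compact edge stabilizers. If $\Aut(K)$ acts cofinitely, then it is such a group. We call $K$ \emph{standard} if both of the following hold.
\begin{enumerate}
\item Either $K$ is locally finite, or $K$ is \emph{ideal}, meaning that $V\subset M$.
\item The mod~$2$ cycle space of $K$ is generated by triangles.
\end{enumerate}
\end{definition}

If (1) holds, then (2) can be arranged by adding edges. Indeed, by hyperbolicity the cycle space is generated by circuits of bounded length. We add all their chords, which form finitely many orbits by fineness, and apply Lemma~\ref{lem:change}. In particular, any finitely many orbits of pairs of vertices are among the edges of a standard graph on $V$, which we call an \emph{enlargement} of $K$.

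\emph{Through Section~\ref{sec:nocut}, the graph $K$ is standard.} The coboundary $\delta c$ of a cochain is the set of triangles with an odd number of edges in $c$. By (2), every cocycle has the form $\delta A$. Note that $\delta E(A,B)$ consists of the triangles with one vertex in $A$, one in $B$, and one in neither.

\subsection{Galleries and visual metrics}

Call two edges \emph{adjacent} if they lie in a common triangle. This defines a graph of bounded valence on the set of edges, with metric $\rho$. Distances between edges are measured in $\rho$, and \emph{components} of a cochain are taken in this graph. A union of components of a cocycle is a cocycle.

This graph is connected. Indeed, by (2) a component intersects each cycle in a cycle, so it contains every circuit that it meets. The link $\Lk(v)$ of each vertex is also connected, since the edges from $v$ to a component of $\Lk(v)$ form a cocycle, and any two edges at $v$ lie on a circuit.

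The next three lemmas are known for discrete groups; compare \cite{Dah06}, \cite{Ger12}, and \cite{Kar03} respectively.

\begin{lemma}\label{lem:thin}
There is $\theta$ such that, in any geodesic triangle or bigon with corners in $\Delta K$, each edge of one side is within $\theta$ of an edge of another side.
\end{lemma}

\begin{proof}
Let all such triangles be $\kappa$--slim in $K$, with $\kappa\ge1$ an integer. Let $e=xy$ lie on the side $\alpha$ and not on the union $\Sigma$ of the other sides. From $x$, follow $\alpha$ away from $y$ for distance $2\kappa$ or until it ends, and then take a shortest path to $\Sigma$. Do the same from $y$. This gives two disjoint paths within $3\kappa$ of $e$. By slimness, their endpoints are joined by a path of bounded length that lies in $\Sigma$, except for at most one jump between the two sides, made more than $10\kappa$ away from $e$. The union of these paths contains a simple path from $x$ to $y$ that avoids $e$ and uses an edge of $\Sigma$. Circuits of bounded length form finitely many orbits, so they have bounded $\rho$--diameter.
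\end{proof}

\begin{lemma}\label{lem:metric}
There are constants $\lambda,\eps_0\in(0,1)$ and an equivariant family of metrics $d_e$ on $\Delta K$, indexed by edges and inducing the topology, such that
\[ \eps_0\,\lambda^{\rho(e,\alpha)}\le d_e(a,b)\le\lambda^{\rho(e,\alpha)} \]
for each geodesic $\alpha$ joining distinct points $a$ and $b$.
\end{lemma}

\begin{proof}
Let $(a|b)_e$ be the maximum of $\rho(e,\alpha)$ over such geodesics. By Lemma~\ref{lem:thin}, these numbers differ by at most $\theta$, and $(a|b)_e\ge\min\{(a|z)_e,(z|b)_e\}-\theta$ for all $z$. For $\lambda$ near $1$, the usual chain construction of visual metrics gives a metric between $\frac12\lambda^{(a|b)_e}$ and $\lambda^{(a|b)_e}$. It induces the topology because $\rho$--balls are finite.
\end{proof}

A sequence of edges $(f_i)$ is \emph{$L$--straight} if $|i-j|/L\le\rho(f_i,f_j)\le L|i-j|$.

\begin{lemma}\label{lem:Karlsson}
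Given $L$ and $\eps>0$, there is $R$ such that every $L$--straight sequence whose union has $d_e$--diameter at least $\eps$ has a term within $R$ of $e$. Consequently, if $u\in e_1$ and $v\in e_2$ are vertices with $d_e(u,v)\ge\eps$, then
\begin{equation}\label{eq:K}
\rho(e_1,e_2)\ge\rho(e_1,e)+\rho(e,e_2)-C(\eps).
\end{equation}
\end{lemma}

\begin{proof}
The $d_e$--diameter of $f_i\cup f_{i+1}$ is at most $(L+1)\lambda^{\rho(e,f_i)-L}$, and at most $2Ln+1$ terms are within $n$ of $e$. So the sum of these diameters tends to $0$ as the distance from $e$ to the sequence grows. For \eqref{eq:K}, use a $\rho$--geodesic from $e_1$ to $e_2$.
\end{proof}

\begin{lemma}\label{lem:orbits}
There is a constant $C_0$ such that, if a compact subgroup $H$ fixes distinct points $a,b\in\Delta K$, then $|He|\le C_0$ for every edge $e$ on a geodesic from $a$ to $b$. Also, a finitely generated subgroup that fixes a point $\xi\in\partial K$ and contains no loxodromic element has finite orbits.
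\end{lemma}

\begin{proof}
A nonloxodromic isometry that fixes both ends of a geodesic moves its points a distance bounded in terms of the hyperbolicity constant. By Lemma~\ref{lem:thin}, it sends $e$ to within $\theta$ of one of boundedly many edges of the geodesic. This gives $C_0$.

In the same way, given finitely many nonloxodromic elements fixing $\xi$, an edge $e$ far enough along a ray to $\xi$ has at most $C_0$ images under them. Apply this to the words of length at most $C_0$ in a finite symmetric generating set. The set of images of $e$ under words of length at most $n$ must stop growing for some $n<C_0$, so the orbit of $e$ is finite.
\end{proof}

\subsection{Finite coboundaries}

The following lemma is the means by which cut points produce finite cochains.

\begin{lemma}\label{lem:glue}
Suppose $\delta c_1=\delta c_2$ and a cut point $\xi$ separates $\Lambda c_1$ from $\Lambda c_2$. Then $\delta c_1=\delta b$ for a finite cochain $b$.
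\end{lemma}

\begin{proof}
Let $M\setminus\xi=U_1\sqcup U_2$ with $U_i$ open and nonempty and $\Lambda c_i\subset U_i$. Write $c_1+c_2=\delta A$. By Lemma~\ref{lem:extend}, after replacing $A$ by its complement we may assume that $A$ has no vertex near $\xi$. Let $A'$ be the set of vertices of $A$ that are closer to $U_1$ than to $U_2$ in some metric $d_e$, and put $b=c_1+\delta A'$. Near a point of $U_1$, the cochain $b$ agrees with $c_2$. Near a point of $U_2\cup\{\xi\}$, it agrees with $c_1$. So $\Lambda b=\emptyset$.
\end{proof}

\section{Halfspaces and walls}\label{sec:halfspaces}

In this section and the next two, we assume that $M$ has a cut point.

\subsection{Halfspaces}

A \emph{direction} at a cut point $a$ is a quasicomponent of $M\setminus a$. A \emph{halfspace} with \emph{base} $a$ is a direction at $a$ or the complement of one. Every component of $M\setminus a$ has $a$ in its closure. So a direction $D$ has closure $D\cup\{a\}$, and $P\cup\{a\}$ is connected for each halfspace $P$ with base $a$. A direction determines its base, so the stabilizer of a halfspace fixes its bases.

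Write $P\ll Q$ if a cut point separates $\overline P$ from $\overline{Q^c}$.

\begin{lemma}\label{lem:nested}
\leavevmode
\begin{enumerate}
\item Any two halfspaces $P,Q$ are nested: one of $P,P^c$ is disjoint from one of $Q,Q^c$.
\item If $P_1\subsetneq\dots\subsetneq P_{14}$ are halfspaces, then $P_1\ll P_{14}$.
\item If $g$ fixes an edge and $gP$ is comparable with $P$, then $gP=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for a common base. For distinct bases $a$ and $b$, take complements so that $b\notin P$ and $a\notin Q$. The connected set $P\cup\{a\}$ lies in the direction at $b$ containing $a$, which misses $Q$.

(2) Suppose $P\subsetneq Q$ have distinct bases $a,b$. If $b\in P$, then $P^c$ lies in a single direction at $b$ and properly contains $Q^c$, which is impossible. So $b\notin P$, and symmetrically $a\in Q$. Hence if $Q_1\subsetneq Q_2\subsetneq Q_3$ have distinct bases, then $Q_1$ and $Q_3^c$ lie in different directions at the base of $Q_2$. That base separates them, and it follows that $\overline{Q_1}\subset Q_3$ and $\overline{Q_3^c}\subset Q_1^c$. At most two of the $P_i$ share a base, so we may select $Q_1\subsetneq\dots\subsetneq Q_7$ among them with distinct bases. The base of $Q_4$ separates $Q_3\supset\overline{Q_1}$ from $Q_5^c\supset\overline{Q_7^c}$.

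(3) If $P\subsetneq gP$, then by (2) there is $z\in g^{13}P\setminus\overline P$. We have $g^{-n}z\in P$ for all $n\ge13$. But $g$ is an isometry of a compact metric space, so $z$ is recurrent.
\end{proof}

We next extend each halfspace $P$ to a set $\widehat P\subset\Delta K$. In the ideal case, $\widehat P=P$.

Suppose $K$ is locally finite. By \cite[Cor.~C]{CCMT}, a locally finite hyperbolic graph with a vertex-transitive group fixing a boundary point is quasi-isometric to a tree. Applied to a Cayley--Abels graph of $G$, this shows that $G$ fixes no point of $M$. So there are two cut points, and hence two open sets $U,U'$, each a part of a separation at a cut point, whose closures are connected and disjoint. By cocompactness and the convergence property, every nonempty open subset of $M$ contains a translate of $\overline U$ or of $\overline{U'}$. Using this twice, we see that
\begin{equation}\label{eq:small}
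\parbox{0.8\textwidth}{every nonempty open subset of $M$ contains the closure of a direction with nonempty interior.}
\end{equation}
Choose three such directions $D_1,D_2,D_3$ with disjoint closures. If $g$ is near the identity, then $gD_i$ meets $D_i$ and $gD_i^c$ meets $D_i^c$, so $gD_i=D_i$ by Lemma~\ref{lem:nested}. Thus a compact open subgroup $H_0$ preserves all three. Replace $K$ by a standard Cayley--Abels graph with vertex set $G/H_0$. Let $\widehat P$ consist of $P$ and all vertices $gH_0$ such that $P$ contains at least two of the sets $gD_i$.

In both cases, $P\mapsto\widehat P$ is equivariant and preserves inclusions and complements, and the closure of $\widehat P$ is $\widehat P\cup\overline P$. In the locally finite case, the assertion about complements follows from nestedness. The assertion about closures holds because, if $g_kH_0\to\zeta$, then along a subsequence two of the sets $g_kD_i$ converge to $\zeta$.

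\subsection{Chains}

The \emph{chain} of an ordered pair of vertices is
\[ [x,y]=\{\,P : x\in\widehat P,\ y\notin\widehat P\,\}. \]
By Lemma~\ref{lem:nested}, it is linearly ordered by inclusion and is fixed pointwise by the stabilizer of $(x,y)$. We write $[e]$ for the chain of an oriented edge. Our goal is to show that all chains are finite. The connectedness of $M$ enters through the next lemma.

\begin{lemma}\label{lem:test}
For each $R$ there is $r=r(R)$ with the following property. If $f$ is an edge and $P\in[f]$, then no finite cocycle contained in the $R$--neighborhood of $\delta\widehat P$ agrees with $\delta\widehat P$ on the $r$--ball about $f$. In particular, $\delta\widehat P$ has an infinite component.
\end{lemma}

\begin{proof}
A finite cocycle is $\delta A$, where by Lemma~\ref{lem:extend} the indicator of $A$ is constant near $M$. In the ideal case the cocycle is therefore empty, whereas $f\in\delta\widehat P$.

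In the locally finite case, let $f=(x,y)$. Since $[f]$ is linearly ordered, one of the three directions attached to $x$ lies in every $P\in[f]$, and one attached to $y$ lies in every $P^c$. Join interior points of these two directions by a geodesic $\gamma$. Then $\gamma$ crosses each $\delta\widehat P$ an odd number of times, and only finitely many edges of $\gamma$ are within $R$ of $\bigcup_{P\in[f]}\delta\widehat P$. Choose $r$ so that these edges are within $r$ of $f$. Since $\gamma$ crosses every finite cocycle an even number of times, $r$ works for the orbit of $f$.

For the last assertion, consider the union of the components of $\delta\widehat P$ that meet the $r(0)$--ball about $f$.
\end{proof}

For a convex subset $J$ of a chain, let $W_J$ be the set of edges whose chain, for one orientation, contains $J$. Let $G_J$ be the pointwise stabilizer of $J$.

\begin{lemma}\label{lem:finite}
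If $|J|\ge14$, then $W_J$ is finite, $G_J$ is compact and open, and each chain contains only finitely many translates of $J$.
\end{lemma}

\begin{proof}
Choose $P\ll Q$ in $J$. The sets $\widehat P$ and $\widehat Q^c$ have disjoint closures, so each orbit of pairs contains only finitely many pairs whose chain contains $J$. All three assertions follow, since the stabilizer of a pair is compact and open and fixes its chain pointwise.
\end{proof}

Call two members of a chain \emph{equivalent} if only finitely many members lie between them.

\begin{lemma}\label{lem:classes}
Each equivalence class is finite.
\end{lemma}

\begin{proof}
After an enlargement, the chain is $[f]$ for an edge $f$. An infinite class contains infinitely many disjoint sets $J$ of $14$ consecutive members. If $P$ and $Q$ are the extremes of $J$, then $\delta W_J$ consists of the triangles $(x,y,z)$ with $J\subset[x,y]$ and $z\in\widehat Q\setminus\widehat P$. An ordered triangle arises in this way from at most $13$ sets $J$. So the sets $J$ with $\delta W_J\ne\emptyset$ fall into finitely many orbits, and only finitely many of them lie in $[f]$. Also, for all but finitely many of our $J$, the set $\widehat Q\setminus\widehat P$ contains no vertex of the $r(0)$--ball about $f$. For any remaining $J$, the finite cocycle $W_J\subset\delta\widehat P$ contradicts Lemma~\ref{lem:test}.
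\end{proof}

\subsection{Arcs and germs}

Suppose $[x,y]$ is infinite. By Lemma~\ref{lem:classes} its classes are densely ordered. If $P\subset Q$ are inequivalent, then $Q\setminus P$ has interior. Since $M$ has a countable base, the set of classes therefore embeds in $\mathbb R$. So there is a monotone map $\ell\colon[x,y]\to[0,1]$ with dense image whose nonempty fibers are the classes. The \emph{position} of $z\in\Delta K$ is
\[ \pi(z)=\inf\{\,\ell(P) : z\in\widehat P\,\}, \]
with $\inf\emptyset=1$. By Lemma~\ref{lem:nested}(2), the function $\pi$ is continuous, and
\begin{equation}\label{eq:sep}
\text{for $s<t$, a cut point separates $M\cap\{\pi\le s\}$ from $M\cap\{\pi\ge t\}$.}
\end{equation}
A base of $P$ has position $\ell(P)$.

An \emph{arc} is a nonempty convex subset of a chain with no least or greatest member. The arcs in $[x,y]$ are the sets $I(s,t)=\ell^{-1}\bigl((s,t)\bigr)$, and
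\[ W_{I(s,t)}=E(\pi\le s,\ \pi\ge t). \]
A point $p$ determines \emph{one-sided germs} $p^+=\{I(p,t)\}_{t>p}$ and $p^-=\{I(s,p)\}_{s<p}$, when these families are nonempty. If $0<p<1$, it also determines a \emph{two-sided germ} $\tau_p=\{I(s,t)\}_{s<p<t}$, whose \emph{sides} are $p^\pm$. Two families, possibly from different chains, define the same germ if each arc of either contains an arc of the other. We write $J\in\tau$ if $J$ belongs to a family defining $\tau$. Put $W_\tau=\bigcup_{J\in\tau}W_J$. Thus $W_{p^+}=\delta\{\pi\le p\}$ and $W_{p^-}=\delta\{\pi<p\}$ are cocycles, while $W_{\tau_p}=E(\pi<p,\ \pi>p)$.

The next lemma plays the role of the non-nesting property in \cite{Lev98}.

\begin{lemma}\label{lem:rigid}
Let $\tau$ be a germ, with stabilizer $G_\tau$. If $g\in G_\tau$ and $J\in\tau$, and if $J$ and $gJ$ lie in a common chain, then $g\in G_J$. Hence $G_\tau$ is the directed union of the compact open groups $G_J$ with $J\in\tau$.
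\end{lemma}

\begin{proof}
It suffices to treat $J=I(p,t)\in p^+$. For $u\le t$ we have $gI(p,u)=I(p,u')$ for some $u'$. If $u'\ne u$, then $g^{\pm1}$ maps one of these arcs properly into itself, and iteration contradicts Lemma~\ref{lem:finite}. So $g$ preserves each class in $J$. The classes are finite ordered sets, so $g$ fixes them pointwise.
\end{proof}

Let $\tau$ be two-sided. For $J\in\tau$, the \emph{neck} $n(J,\tau)$ is the set of triangles $(x',y',z)$ such that $J\subset[x',y']$ and the position of $z$ in $[x',y']$ defines $\tau$. Put $n(\tau)=\bigcup_{J\in\tau}n(J,\tau)$. Then
\begin{equation}\label{eq:necks}
\delta W_\tau=n(\tau),\qquad \delta W_{I(s,t)}=\bigsqcup_{s<p<t}n\bigl(I(s,t),\tau_p\bigr).
\end{equation}
Call $\tau$ \emph{singular} if $n(\tau)\ne\emptyset$. An ordered triangle determines at most one germ in this way. So there are finitely many orbits of singular germs, and $G_\tau$ has finitely many orbits on $n(\tau)$.

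\section{A germ with compact stabilizer}\label{sec:germ}

The groups $G_J$ may grow without bound as $J$ shrinks. The purpose of this section is to find one germ where they do not. We will twice use the standard fact that a group acting with finitely many orbits on an infinite, connected, locally finite graph has a finitely generated subgroup with an infinite orbit.

\begin{lemma}\label{lem:twosided}
Each one-sided germ $\eta$ in the chain of an edge is a side of a two-sided germ $\tau$ with $W_\tau$ infinite.
\end{lemma}

\begin{proof}
Any finite part of the cocycle $W_\eta$ lies in $\delta\widehat P$ for $P$ near $\eta$, and on any ball the two agree for $P$ near $\eta$. So by Lemma~\ref{lem:test}, $W_\eta$ has an infinite component $C$. For $f\in C$, the germ $\eta$ either lies at an end of $[f]$ or is a side of a two-sided germ $\tau(f)$ in $[f]$. Suppose every $W_{\tau(f)}$ is finite. Then $\tau(f)$ is singular, since otherwise $W_{\tau(f)}$ would be a cocycle contained in $W_\eta$ and would contain $C$. Therefore the pairs $(f,\eta)$ with $f\in C$ lie in finitely many $G$--orbits, and the stabilizer of $C$ in $G_\eta$ has finitely many orbits on $C$. But finitely generated subgroups of $G_\eta$ have finite orbits by Lemma~\ref{lem:rigid}. This is a contradiction.
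\end{proof}

\begin{proposition}\label{prop:stable}
If some chain is infinite, then in some enlargement of $K$ there is a two-sided germ $\omega$ such that $G_\omega$ is compact and $W_\omega$ is infinite.
\end{proposition}

\begin{proof}
We may assume that an edge $e$ has infinite chain and that $K$ itself has no such germ. Let $w(H)$ be the Haar measure of a compact open subgroup $H$. For a pair or edge $f$, put $w(f)=w(G_f)$. The ratio $w(f)/w(f')$ depends only on the orbit of $(f,f')$. In particular, $\log w$ is Lipschitz with respect to $\rho$. By Lemma~\ref{lem:orbits},
\begin{equation}\label{eq:peak}
\parbox{0.8\textwidth}{if $H$ fixes $a\ne b$, then $w(f)\ge w(H)/C_0$ for each edge $f$ on a geodesic from $a$ to $b$.}
\end{equation}

\emph{Step 1: $w$ is unbounded on $W_\eta$, for each one-sided germ $\eta$ in the chain of an edge.}
Take $\tau$ as in Lemma~\ref{lem:twosided}. Then $G_\tau$ is noncompact, so $w(G_J)$ is unbounded for $J\in\tau$. The group $G_J$ fixes bases $a,b$ of members of $J$ on opposite sides of $\tau$. By continuity of $\pi$, a geodesic from $a$ to $b$ contains an edge of $W_\eta$. Now apply \eqref{eq:peak}. If $G$ is discrete, or more generally unimodular, then $w$ is bounded and the proof is already complete.

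\emph{Step 2: rising rays.}
For each edge $f$ and one-sided germ $\eta$ in $[f]$, there is $f'\in W_\eta$ with $w(f')\ge2w(f)$. The same $f'$ works for all germs inside some arc $J\in\eta$. By compactness of $[0,1]$ and cofiniteness, we may therefore take $\rho(f,f')$ uniformly bounded. Iterating gives a sequence $f=f_0,f_1,\dots$ in $W_\eta$ with $w(f_{i+1})\ge2w(f_i)$. This \emph{rising ray} is $L$--straight for a uniform $L$.

Let $a$ be any accumulation point of the bases of halfspaces approaching $\eta$. Each $G_{f_i}$ fixes an arc of $\eta$ pointwise, so it fixes $a$. By \eqref{eq:peak}, geodesics from $f_i$ to $a$ eventually avoid every finite set of edges. Hence $f_i\to a$. So the bases converge to a single point $a(\eta)$, which is the limit of every rising ray in $W_\eta$.

\emph{Step 3: short arcs with small stabilizers.}
Work in $[e]$, and let $x$ be the initial vertex of $e$. Since $V$ is countable, we may fix $s\in(0,1)\setminus\pi(V)$. For $t\in(s,1)$, put $J_t=I(s,t)$, $a=a(s^+)$, and $b_t=a(t^-)$. The group $G_{J_t}$ fixes $a$ and $b_t$. We have $a\in\partial K$, since $\pi(a)=s$, and $b_t\to a$ as $t\to s$. Lemma~\ref{lem:Karlsson}, applied to rising rays from $e$, gives $R$ with the following properties. An edge $f$ with $d_f(x,a)\ge\eps_0/2$ is within $R$ of $W_{s^+}$, and an edge $f$ with $d_f(x,b_t)\ge\eps_0/2$ is within $R$ of $W_{t^-}$. Let $X$ be an enlargement of $K$ that joins any two vertices lying on edges of $K$ at most $2R$ apart.

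We claim that for $t$ near $s$ there is an edge $f_t$ of $X$ with $J_t\subset[f_t]$ and
\begin{equation}\label{eq:index}
[G_{J_t}:G_{f_t}]\le C_1,
\end{equation}
where $C_1$ does not depend on $t$.

Let $\beta_0,\beta_1,\dots$ be the edges of a geodesic ray of $K$ from $x$ to $a$. Each is within $R$ of $W_{s^+}$. If $d_{\beta_j}(x,b_t)\ge\eps_0/2$, then $\beta_j$ is also within $R$ of $W_{t^-}$. Joining the initial vertex of the nearby edge of $W_{s^+}$ to the terminal vertex of the nearby edge of $W_{t^-}$ then gives an edge of $X$ whose chain contains $J_t$. By Lemma~\ref{lem:finite}, this happens for only finitely many $j$. It happens for $j=0$ when $t$ is near $s$. Let $j\ge1$ be the first index with $d_{\beta_j}(x,b_t)<\eps_0/2$, and let $f_t$ be the edge of $X$ obtained from $\beta_{j-1}$. The ratio $w(\beta_{j-1})/w(f_t)$ is bounded. Also $d_{\beta_j}(a,b_t)\ge\eps_0/2$, so a geodesic from $a$ to $b_t$ passes boundedly near $\beta_j$. By \eqref{eq:peak}, the ratio $w(G_{J_t})/w(\beta_j)$ is bounded.

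It remains to bound $w(\beta_j)/w(\beta_{j-1})$. Let $v$ be the common vertex of these edges. Then $\pi(v)\ne s$, and by symmetry we treat the case $\pi(v)<s$. Let $y$ and $y'$ be terminal vertices of edges of $W_{s^+}$ within $R$ of $\beta_j$ and $\beta_{j-1}$ respectively. It suffices to bound $w(v,y)/w(v,y')$. The pairs $(v,y)$ and $(v,y')$ range over finitely many orbits. Their chains contain a common arc around $s$, so they agree below it and have the same germ at their lower ends. By Lemma~\ref{lem:rigid}, an element preserving a germ lies in a compact subgroup, so it preserves Haar measure under conjugation. Hence two pairs in one orbit with the same germ at their lower ends have the same value of $w$. It follows that $w(v,y)/w(v,y')$ depends only on the two orbits. This proves \eqref{eq:index}.

\emph{Step 4: passing to a limit.}
Choose $t_k\to s$ and $g_k\in G$ with $g_kf_{t_k}=f$ independent of $k$. We may assume that the endpoints of the arcs $I_k=g_kJ_{t_k}\subset[f]$ converge in $[0,1]$. They have a common limit $m$. Otherwise a fixed arc would lie in almost all $I_k$, and $[e]$ would contain infinitely many of its translates.

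Suppose $I_k\in\tau_m$ for infinitely many $k$. Each arc of $\tau_m$ in $[f]$ contains some $I_k$, so by \eqref{eq:index} the group $G_{\tau_m}$ is compact. In $X$ we have $|W_{\tau_m}|\ge|W_{J_{t_k}}|$ for these $k$, and the latter tends to infinity because $W_{s^+}$ is infinite. So $\omega=\tau_m$ works. Otherwise infinitely many $I_k$ lie on one side of $m$, and the corresponding one-sided germ has compact stabilizer by the same argument. Then Lemma~\ref{lem:twosided}, applied in $X$, provides $\omega$.
\end{proof}

\section{Finiteness of chains}\label{sec:necks}

In this section we show that all chains are finite and deduce the cut point property. For a singular germ $\tau$, call $J\in\tau$ \emph{full} if $n(J,\tau)$ meets every $G_\tau$--orbit in $n(\tau)$. All sufficiently small arcs of $\tau$ are full.

\begin{lemma}\label{lem:full}
If $J\in\tau$ is full and $J'\in\tau$ is contained in $J$, then
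\[ n(J',\tau)=\bigsqcup_{g\in G_{J'}/G_J}g\,n(J,\tau),\qquad n(\tau)=\bigsqcup_{g\in G_\tau/G_J}g\,n(J,\tau). \]
\end{lemma}

\begin{proof}
Let $g\in G_\tau$. If $g\,n(J,\tau)$ meets $n(J',\tau)$, then $gJ'$ and $J'$ lie in a common chain, so $g\in G_{J'}$ by Lemma~\ref{lem:rigid}. This gives the first union, and taking $J'=J$ gives disjointness. The second formula follows from fullness.
\end{proof}

Call a singular germ $\tau$ \emph{removable} if, for some full $J\in\tau$, the neck $n(J,\tau)$ is the coboundary of a finite cochain.

\begin{theorem}\label{thm:chains}
Every chain is finite.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{prop:stable}, after an enlargement there are an edge $e$ and a germ $\omega=\tau_m$ in $[e]$ such that $H=G_\omega$ is compact and $W_\omega$ is infinite. All positions below refer to $[e]$.

\emph{Step 1: necks of short arcs.}
Choose representatives $\sigma_1,\dots,\sigma_k$ of the orbits of singular germs, and full arcs $J_i\in\sigma_i$. When $\sigma_i$ is removable, choose $J_i$ so that $n(J_i,\sigma_i)=\delta b_i$ with $b_i$ finite. The germ $\sigma_i$ divides $J_i$ into two arcs, its halves. Only finitely many translates of halves lie in $[e]$. Call $J=I(s,t)$ \emph{short} if $t-s$ is less than the length in $[0,1]$ of each of them.

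Suppose $J$ is short and $n(J,\tau_p)$ contains a triangle $(x,y,z)$. This triangle lies in $g\,n(J_i,\sigma_i)$ for some $g$ and $i$ with $g\sigma_i=\tau_p$. Both $J$ and $gJ_i$ lie in $[x,y]$, and $J$ contains neither half of $gJ_i$. So $J\subset gJ_i$. By Lemma~\ref{lem:full},
\begin{equation}\label{eq:short}
\text{$J$ is full for $\tau_p$, and $n(J,\tau_p)$ is a disjoint union of translates of $n(J_i,\sigma_i)$.}
\end{equation}

Fix a short $J\in\omega$ with $G_J=H$. In Steps 2 and~3 we show that $\tau_p$ is removable whenever $n(J,\tau_p)\ne\emptyset$. Assume first that $p>m$, and write $\tau=\tau_p$.

\emph{Step 2: $n(J,\tau)=\delta c$ for some $c\subset W_\omega$.}
For $q\in[m,p]$, let $N_q$ be the set of triangles $(x,y,z)$ with $\pi(x)<m$ and $\pi(z)=q<\pi(y)$. It is the union of the necks $n(J',\tau_q)$ over the arcs $J'\subset J$ belonging to both $\omega$ and $\tau_q$. All these arcs are short and have $G_{J'}=H$. So by \eqref{eq:short} and Lemma~\ref{lem:full}, each such neck is either empty or equal to $N_q$. In particular, $n(J,\tau)=N_p$.

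We have $N_m=\delta W_\omega$. For $q>m$, the cochain $c_q=E(\pi<m,\ \pi>q)\subset W_\omega$ is finite. It therefore equals $W_{J'}$ for all sufficiently small $J'$ as above, and \eqref{eq:necks} gives
\[ \delta c_q=N_q+\bigl(\text{a finite sum of sets $N_{q'}$ with $m\le q'<q$}\bigr). \]
Let $T$ be a finite set of triangles. Only finitely many $N_q$ meet $T$. By induction through these values of $q$ in increasing order, each $N_q$ agrees on $T$ with the coboundary of a subset of $W_\omega$. Compactness of the space of subsets of $W_\omega$ now gives $c\subset W_\omega$ with $\delta c=N_p$.

\emph{Step 3: $\tau$ is removable.}
For $m<s<p$, the group $G_\tau\cap G_{I(s,p)}$ is compact and contains $H$ with finite index, and it decreases as $s$ decreases. Choose $m<s_1<s_2<p$ so that it is the same group $H'$ for $s_1$ and $s_2$. Let $A$ be the set of vertices with $\pi<m$. Every edge of $c$ has an endpoint in $A$. We claim that
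\begin{equation}\label{eq:AA}
gA\subset\{\pi\le s_1\}\ \text{ for } g\in H',\qquad gA\subset\{\pi>s_2\}\ \text{ for } g\in G_\tau\setminus H'.
\end{equation}
The first inclusion holds because $H'$ fixes $I(s_1,p)$. For the second, suppose $g\in G_\tau$, $x\in A$, and $\pi(gx)\le s_2$. Let $y$ be the terminal vertex of $e$. Then $I=I(s_2,p)$ lies in $[gx,y]$. So does $gI$, because $g$ fixes a member of $[e]$ above $I$. By Lemma~\ref{lem:rigid} applied to $p^-$, we get $g\in H'$.

Using coset representatives, define
\[ c'=\sum_{g\in H'/H}gc,\qquad c''=W_\tau+\sum_{g\in(G_\tau\setminus H')/H}gc. \]
By \eqref{eq:AA}, the sets $gA$ and $g'A$ are disjoint unless $gH'=g'H'$. So each edge occurs in only finitely many terms of the second sum. For $t>p$ near $p$, the full arc $J'=I(s_1,t)\subset J$ has $G_{J'}=H'$. Lemma~\ref{lem:full} and \eqref{eq:necks} give
\[ \delta c'=n(J',\tau)=\delta c''. \]
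By \eqref{eq:AA}, we have $\Lambda c'\subset\{\pi\le s_1\}$ and $\Lambda c''\subset\{\pi\ge s_2\}$. By \eqref{eq:sep} and Lemma~\ref{lem:glue}, the germ $\tau$ is removable.

The case $p<m$ is symmetric. By \eqref{eq:short}, every neck $n(J,\tau_p)$ with $p\ne m$ is now the coboundary of a finite cochain. By \eqref{eq:necks} the same holds for $n(J,\omega)$, so $\omega$ is removable if this neck is nonempty.

\emph{Step 4: a finite cocycle.}
Choose $R$ so that, for each removable $\sigma_i$, every edge of $b_i$ is within $R$ of every edge of every triangle of $n(J_i,\sigma_i)$. Let $r=r(R)$ be given by Lemma~\ref{lem:test}. Consider the pairs $(f,v)$ in which $f\in W_\omega$ and $v$ is a vertex of position $m$ on an edge within $r+R$ of $f$. These lie in finitely many $G$--orbits, and each determines $\omega$. So they lie in finitely many $H$--orbits and are finite in number. Since $W_\omega$ is infinite, some $f\in W_\omega$ occurs in no such pair.

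Take $J=I(s,t)\in\omega$ short, with $G_J=H$, and so small that no vertex of the $(r+R)$--ball about $f$ has position in $[s,t]$. By \eqref{eq:necks}, \eqref{eq:short}, and Step~3, we have $\delta W_J=\delta b$, where $b$ is a finite sum of translates of the $b_i$. Each of these translates lies within $R$ of an edge of $W_J$, and within $R$ of an edge having a vertex with position in $(s,t)$. Let $P\in J$. The finite cocycle $W_J+b$ lies in the $R$--neighborhood of $\delta\widehat P$ and agrees with $\delta\widehat P$ on the $r$--ball about $f$. This contradicts Lemma~\ref{lem:test}.
\end{proof}

\begin{proposition}\label{prop:cut}
A standard graph has the cut point property.
\end{proposition}

\begin{proof}
Each cut point separating two vertices in $M$ contributes a direction to their chain, so there are only finitely many. Suppose that $\xi\in\partial K$ is a cut point. Let $\mathcal D$ be the set of directions $D$ at $\xi$ such that $\widehat D$ contains a vertex. Their union is dense in $M\setminus\xi$. In the ideal case this holds because $V$ is dense, and in the locally finite case it follows from \eqref{eq:small}. In particular $|\mathcal D|\ge2$, and each $\delta\widehat D$ with $D\in\mathcal D$ is nonempty.

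By Theorem~\ref{thm:chains}, the pairs $(f,P)$ with $P\in[f]$ fall into finitely many orbits. So $G_\xi$ has finitely many orbits on $\mathcal D$, and the stabilizer of $D\in\mathcal D$ has finitely many orbits on $\delta\widehat D$. By Lemma~\ref{lem:test}, $\delta\widehat D$ has an infinite component. Hence the stabilizer of $D$ has a finitely generated subgroup with an infinite orbit, and by Lemma~\ref{lem:orbits} it contains a loxodromic element $g$. For $f\in\delta\widehat D$, the sequence $(g^nf)_{n\in\mathbb Z}$ in $\delta\widehat D$ is straight. It converges to $\xi$ at one end and to a point $\xi'\ne\xi$ at the other. As $\mathcal D/G_\xi$ is finite, the straightness constant may be taken independent of $D$.

Let $\beta_0,\beta_1,\dots$ be the edges of a geodesic ray to $\xi$. For any vertex $x$ we have $d_{\beta_j}(x,\xi)\ge\eps_0/2$ for large $j$. So by Lemma~\ref{lem:Karlsson} there is $R$ such that each $\delta\widehat D$ comes within $R$ of $\beta_j$ for all large $j$. An edge lies in at most two of the sets $\delta\widehat D$, and $R$--balls have bounded size. Therefore $\mathcal D$ is finite. Its members are closed in $M\setminus\xi$ and have dense union, so they are open. Thus $\Lambda(\delta\widehat D)\subset\{\xi\}$, contradicting the existence of $\xi'$.
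\end{proof}

\section{Boundaries without cut points}\label{sec:nocut}

In this section $K$ is standard and $M$ has no cut point. The first proposition is the argument of \cite{BM91,BK05}, which does not need discreteness.

\begin{proposition}\label{prop:LF}
If $K$ is locally finite, then $M$ is linearly connected in a visual metric.
\end{proposition}

\begin{proof}
Let $\nu_u$ be an equivariant family of visual metrics based at the vertices $u$. We claim that for some $N$, any $a\ne b$ in $M$ are joined by a sequence of at most $N$ steps, each of $\nu_u$--length at most $\nu_u(a,b)/2$. Iterating the claim gives a path from $a$ to $b$ of diameter at most $4N\nu_u(a,b)$.

Suppose the number of steps needed for $(u_k,a_k,b_k)$ tends to infinity. After translating and passing to a subsequence, these triples have a common center $v$ and converge to $(\xi,a,b)$, with $\xi\in\Delta K$ and $a,b\in M\setminus\xi$. On each compact subset of $M\setminus\xi$, the Gromov products satisfy
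\[ (z|z')_{u_k}\ge (a_k|b_k)_{u_k}+(z|z')_v-C \]
for large $k$, with $C$ depending on the subset. So each point of $M\setminus\xi$ has a neighborhood of $\nu_{u_k}$--diameter at most $\nu_{u_k}(a_k,b_k)/2$ for all large $k$. Since $M\setminus\xi$ is connected, finitely many such neighborhoods link $a$ to $b$. This is a contradiction.
\end{proof}

Now suppose $K$ is ideal. For an edge $o$ and a vertex $v$, let $h_o(v)$ be the least distance from $o$ to an edge at $v$. Given $o$ and an integer $n$, call $v$ \emph{high} if $h_o(v)>n$ and \emph{low} otherwise. An edge is \emph{$(o,n)$--good} if both its ends are high, or if it can be written $vv'$ with $v'$ in an infinite connected set of high vertices of $\Lk(v)$. There are finitely many low vertices, and links are infinite, connected, and locally finite. So all but finitely many edges are good. The \emph{height} of an edge $xy$ is $\min\{h_o(x),h_o(y)\}$.

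\begin{lemma}\label{lem:good}
There is $N$ such that, for any edge $o$, the ends of an edge of height $n$ are joined by a path of at most $N$ edges that are $(o,n)$--good.
\end{lemma}

\begin{proof}
Otherwise there are a fixed edge $e=xy$ and edges $o_k$ for which the length required tends to infinity, or is infinite. Write $h_k=h_{o_k}$, and let $n_k$ be the corresponding height of $e$. By Lemma~\ref{lem:extend}, no finite set of edges disconnects $K$. So we may assume that the $o_k$ are distinct and converge to a point $\xi$.

Suppose $\xi\notin\{x,y\}$. Let $O$ be an open set whose closure misses $\xi$. By \eqref{eq:K}, for large $k$ each vertex $v\in O$ satisfies
\[ h_k(v)\ge\rho(o_k,e)+h_e(v)-C\ge n_k+h_e(v)-C. \]
So the low vertices in $O$ stay in a fixed finite set. A vertex in $O$ has all but finitely many of its neighbors in $O$. Hence all but finitely many edges inside $O$ are good for all large $k$. Thus the set $F$ of edges that fail to be good for infinitely many $k$ has $\Lambda F\subset\{\xi\}$. Since $M\setminus\xi$ is connected, Lemma~\ref{lem:extend} shows that $x$ and $y$ are joined by a path avoiding $F$. This path is good for large $k$, a contradiction.

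Suppose instead that $\xi=x$, say. Let $\alpha_k$ be a geodesic from $x$ to a vertex $u_k\ne x$ of $o_k$, and let $e_k$ be its first edge. Then $\rho(e,e_k)\to\infty$. Consider an edge $f=xv$ with $\rho(f,e_k)>T$. Applying \eqref{eq:K} at $e_k$ gives
\[ \rho(f,\alpha_k)\ge T-C\qquad\text{and}\qquad\rho(o_k,f)\ge h_k(x)+T-C. \]
If $T$ is large, the first inequality gives $d_f(x,u_k)\le\eps_0/2$, so that $d_f(v,u_k)\ge\eps_0/2$. Applying \eqref{eq:K} at $f$, we get $h_k(v)\ge\rho(o_k,f)-C'$. So for a suitable $T$, independent of $k$, the vertex $v$ is high. Now delete from $\Lk(x)$ the vertices $v$ with $\rho(xv,e_k)\le T$. By cofiniteness, each vertex $v'$ in a finite component of what remains has $\rho(xv',e_k)$ uniformly bounded. Thus $e$ itself is good for large $k$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ideal}
If $K$ is ideal, then $M$ is locally connected.
\end{proposition}

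\begin{proof}
Fix $o$, use the metric $d_o$, and let $\eta>0$. An \emph{$\eta$--path} is an edge path whose edges have diameter less than $\eta$. An edge of height $n$ has diameter at most $\lambda^n$, and so does an $(o,n)$--good edge. If a good edge $vv'$ has a low end $v$, we may replace it by a path from $v'$ through high vertices of $\Lk(v)$, followed by an edge to $v$ of diameter less than $\eta$. This replacement stays within $\lambda^n$ of $v$.

By Lemma~\ref{lem:good}, an edge of height $n$ can therefore be replaced by a path within $(N+1)\lambda^n$ of it, each of whose edges has diameter less than $\eta$ or height greater than $n$. Repeat this on all edges of diameter at least $\eta$. The process stops, and it yields an $\eta$--path within $C\lambda^n$ of the original edge, where $C=(N+1)/(1-\lambda)$. It follows that the ends of any $(o,n)$--good edge are joined by an $\eta$--path within $(C+1)\lambda^n$ of that edge.

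Fix $n$, and let $S$ be the finite set of edges that are not $(o,n)$--good. If vertices $a$ and $b$ are sufficiently close, a geodesic between them avoids $S$ and has diameter at most $\lambda^n$. So for every $\eta$ they are joined by an $\eta$--path within $(C+2)\lambda^n$ of $a$. Since $V$ is dense, taking Hausdorff limits shows that any two sufficiently close points of $M$ lie in a continuum of diameter at most $2(C+2)\lambda^n$.
\end{proof}

\section{Cut points and local connectedness}\label{sec:proofs}

We now combine the results above to prove the statements in the introduction.

\begin{proposition}\label{prop:general}
In the setting of Theorem~\ref{thm:main}, the graph $K$ has the cut point property.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blocks}, we may assume that $K$ is $2$--connected and $|M|>1$. Then $\Aut(K)$ acts properly. If $K$ is not locally finite, use Lemma~\ref{lem:change} to replace it by a graph with vertex set $V\cap M$, and pass to blocks again. Now $K$ is locally finite or ideal. After adding edges it is standard, and Proposition~\ref{prop:cut} applies.
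\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Start with a connected cofinite graph on $V\cap M$. If a cut point $v$ separates the ends of an edge $xy$, replace that edge by $xv$ and $vy$, equivariantly. This makes sense by Proposition~\ref{prop:general}. Any cut point separating $v$ from $x$ or from $y$ also separates $x$ from $y$, so the process ends. We obtain a cofinite graph $K'$ in which no edge has its ends separated by a cut point. By Lemma~\ref{lem:change}, it is fine and hyperbolic, and $\Delta K'=M$.

Since vertices are dense, the cut points of $M$ are exactly the cut vertices of $K'$. Let $B$ be a block. The projection of $M$ to $\Delta B$ is onto, so $M(B)=\Delta B$. A cut point of $M(B)$ would be a vertex, by Proposition~\ref{prop:general}. As $B$ is $2$--connected, it would separate the ends of an edge, contrary to Lemma~\ref{lem:blocks}(1). So $M(B)$ has no cut point. After adding edges, $B$ is standard, and $M(B)$ is a Peano continuum by Lemma~\ref{lem:metric} and Proposition~\ref{prop:ideal}. This proves (1).

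Suppose $v$ is a cut point. Let $T$ be the bipartite tree of blocks and cut vertices of $K'$. Every vertex stabilizer of $K$ fixes a vertex of $T$, and an edge of $T$ at $v$ has stabilizer in $G_v$. The tree $T$ has no leaves. Indeed, suppose a block $B$ had only one cut vertex $u$. The stabilizer of $B$ would lie in $G_u$ and act cofinitely on $B$, so $M(B)$ would be the single point $u$. Since $T/G$ is finite and $T$ has no leaves, $T$ has no proper invariant subtree. This gives the required splitting.

Conversely, let $T$ be a tree as in the definition of a splitting, with an edge $\epsilon$ whose stabilizer lies in $G_v$. Choose an equivariant map $\phi$ from the vertices of $K'$ to those of $T$, and let $A$ be the preimage of one side of $\epsilon$. Then $\delta A$ consists of finitely many $G_\epsilon$--orbits, so $\Lambda(\delta A)\subset\{v\}$. Since $T$ has no proper invariant subtree, each side of $\epsilon$ contains infinitely many points of $\phi(Gv)$. Lemma~\ref{lem:extend} now gives a nonconstant locally constant function on $M\setminus v$.
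\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:general}, only local connectedness remains. By Lemma~\ref{lem:blocks}, we may assume that $K$ is $2$--connected and $|M|>1$. If $K$ is locally finite, then $M$ has no cut point, and Proposition~\ref{prop:LF} applies after adding edges. Otherwise, apply Theorem~\ref{thm:tree}(1) with $G=\Aut(K)$, followed by Lemma~\ref{lem:blocks}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
The boundary is a continuum with more than one point, and it has no cut point by Theorem~\ref{thm:main}. Adding finitely many orbits of edges makes $K$ standard, so $\partial K$ is linearly connected by Proposition~\ref{prop:LF}. It is doubling because $K$ has bounded valence. The rest is as in \cite{BK05}. A complete, doubling, linearly connected space with more than one point contains a quasi-arc. A quasi-arc in $\partial K$ gives a quasi-isometric embedding of a quadrant of $\mathbb H^2$ in $K$. By cocompactness, translates of this embedding subconverge to a quasi-isometric embedding of $\mathbb H^2$.
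\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
By \cite[\S\S 2 and~7]{CCMT}, either $G$ is focal of mixed type, or it acts properly and cocompactly on a negatively curved homogeneous manifold or on a locally finite graph. In the first case, $\partial G$ is the one-point compactification of $\mathbb R^n\times\mathbb Z\times C$, with $n\ge1$ and $C$ a Cantor set \cite{Cor18}. This space has a cut point and is not locally connected. In the second case $\partial G$ is a sphere, and in the third Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
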